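\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\cF}{{\mathcal F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\it Proof:}\hspace*{1em}}{\medskip}
\newcommand{\qed}{\rule{6pt}{6pt}}
\begin{document}
\title{Shortest Canonical Schemas of Higher-Genus Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we settle the complexity of finding a shortest canonical
polygonal schema of a graph embedded in a surface of genus $g$.
The problem is NP-hard, even for unweighted triangulations of orientable
surfaces, but it is fixed-parameter tractable: for a weighted graph of size
$n$ with a given base point, it can be solved exactly in
$2^{O(g^2\log g)}\,n\log n$ time.
The algorithm applies to systems of disjoint curves of any prescribed
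topological type, on orientable and non-orientable surfaces. In particular, it
finds a shortest pants decomposition within the same time bound.
It rests on a structure theorem: every topological type has a shortest
representative that crosses a fixed family of shortest paths a number of times
that is bounded independently of the graph and its weights.
\end{abstract}

\section{Introduction}
A planar graph can be drawn on a page without crossings. A graph $G$ embedded
in a surface $S$ of higher genus can be drawn this way too, provided that we
first cut $S$ open. The best-known way to do so, for an orientable surface of
genus $g$, uses a \emph{canonical polygonal schema}. This is a set of $2g$
loops through a base point $p$ that cut $S$ into a polygon with sides
\[
a_1b_1a_1^{-1}b_1^{-1}\cdots a_gb_ga_g^{-1}b_g^{-1}.
\]
The loops follow closed walks in $G$. They may share vertices and edges, as
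long as a slight perturbation makes them simple and disjoint away from $p$.

Duncan, Goodrich, and Kobourov~\cite{dgk} proposed this polygon as the frame of
a planar drawing of $G$. They asked whether straight edges, a straight frame,
and polynomial area can be had together, and Chambers, Eppstein, Goodrich, and
L\"offler~\cite{cegl} showed that they can. The remaining price of such a
drawing is repetition. Each time a loop uses an edge, two copies of the edge
appear on the frame, and the reader must match them up.

We would therefore like a canonical schema of minimum total length. The same
question arises for the other standard ways of cutting a surface, such as pants
decompositions. Colin de Verdi\`ere's handbook chapter~\cite{handbook} records
the complexity of these shortest decompositions as open. There are two natural
questions:
\begin{enumerate}
\item \emph{Fixed genus:} Can a shortest decomposition of a prescribed type be
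found efficiently on each fixed surface?
\item \emph{Unbounded genus:} Can a shortest canonical schema be found in time
polynomial in both the size and the genus?
\end{enumerate}
The difficulty is that the type is prescribed only up to homeomorphism. Even on
a fixed surface there are infinitely many homotopy classes of canonical
schemas, and the usual cut-and-paste shortcuts do not preserve the type.

\paragraph{Our Contributions.}
We answer both questions. Our \emph{Peel-and-Count} algorithm finds a shortest
system of $O(g)$ curves of any prescribed type in
$2^{O(g^2\log g)}\,n\log n$ time (Theorem~\ref{thm:alg} and
Corollary~\ref{cor:alg}). Its correctness follows from an exchange argument
that does preserve the type (Theorem~\ref{thm:few}). We then show that finding
a shortest canonical schema is NP-hard, for weighted graphs with a single
vertex (Theorem~\ref{thm:hard}) and for unweighted triangulations, whether or
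not the base point is given (Theorem~\ref{thm:tri}).

\section{Finding Short Polygonal Schemas}
Let $G$ be a graph with positive edge weights, cellularly embedded in a closed
connected surface $S$ of genus $g$, and let $n$ be its total number of
vertices, edges, and faces. Until Section~\ref{sec:hard}, the surface need not
be orientable.

\subsection{Trade-offs Between Length and Shape}
Earlier algorithms for schemas control either the shape or the length.

\paragraph{Prescribing the Shape.}
Lazarus \textit{et al.}~\cite{lpvv} construct a canonical schema with $O(gn)$
edges. This bound is optimal in the worst case, but the schema need not be
shortest for the given graph. Colin de Verdi\`ere and Lazarus~\cite{cl} shorten
a given system of loops optimally within its homotopy class.

\paragraph{Minimizing the Length.}
If the sides may be identified in any pattern, then a shortest system of loops
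is found in polynomial time by the greedy algorithm of Erickson and
Whittlesey~\cite{ew}. If the cut may also branch at arbitrary vertices, then the
problem is NP-hard~\cite{eh}, and W[1]-hard with respect to the
genus~\cite{ccmm}. Our results place canonical schemas between these two
problems.

\paragraph{Bounding Crossings with Shortest Paths.}
The work closest to our algorithm is that of Chambers
\textit{et al.}~\cite{split} on shortest splitting cycles, which builds on work
of Kutz~\cite{kutz}, and that of Erickson and Nayyeri~\cite{en} on shortest
non-crossing walks in the plane. These papers bound the number of times an
optimal solution crosses a shortest path and then enumerate crossing patterns.
We follow this plan, and the removal of spirals in Lemma~\ref{lem:spiral} is in
the spirit of~\cite{en}. Their crossing bounds are specific to a single cycle or
to the plane. The new ingredient here is Lemma~\ref{lem:gap}, which works for
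every type on every surface.

\subsection{Curve Systems and Three Tools}
We use the standard dual description of perturbed walks~\cite{handbook}.
Curves avoid the vertices of the dual graph $G^*$ and cross its edges
transversally, finitely often. Crossing the dual edge $e^*$ costs the weight of
$e$, and the \emph{length} of a curve is its total cost. The faces of $G^*$
that a curve visits form a walk in $G$ of the same length.

Choose $b\ge1$ vertices of $G$, called \emph{terminals}, and remove a small
open disk from the face of $G^*$ around each of them. Call the resulting
surface $\Sigma$. A \emph{curve system} is a finite set of pairwise disjoint
simple closed curves and simple arcs in $\Sigma$, none of which cuts off a
disk. The arcs meet $\partial\Sigma$ exactly in their ends, and the closed
curves avoid it. A canonical schema is a system of $2g$ arcs, with the base
point as the only terminal. Two systems have the same \emph{type} if one is
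carried to the other by a homeomorphism of $\Sigma$ that preserves each
boundary circle and its direction.

A \emph{geodesic} is a simple path in which every subpath with ends off $G^*$
is a shortest path between those ends. Our first tool, the \emph{Peel} step,
is the usual tree--cotree construction~\cite{ew,handbook}.

\begin{lemma}\label{lem:peel}
In $O(n\log n+(g+b)n)$ time, we can find a set $A$ of $O(g+b)$ disjoint arcs
that cut $\Sigma$ into a disk, each the concatenation of two geodesics.
\end{lemma}
\begin{proof}
Grow a shortest-path forest from the terminals. The surface $\Sigma$
deformation retracts onto the duals of the edges outside this forest. Take a
spanning tree of these dual edges. For each remaining edge, join its two ends
to their terminals along the forest, drawing these paths side by side. The
resulting arcs cut $\Sigma$ into a thickening of the dual tree. Split each arc
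where it crosses the dual of its middle edge.
\qed
\end{proof}

A \emph{gate} of a surface is an interval on its boundary. Suppose we have
disjoint gates and disjoint arcs that end in them. An arc is \emph{trivial} if
it bounds a disk together with part of one gate. A \emph{band} is a class of
arcs under isotopies that keep each end in its gate. Nontrivial arcs of one
band run side by side through a rectangle whose two \emph{ends} lie in gates.

\begin{lemma}\label{lem:bands}
On a connected compact surface with Euler characteristic $\chi$ and $h\ge1$
gates, disjoint nontrivial arcs form $O(|\chi|+h)$ bands.
\end{lemma}
\begin{proof}
Keep one arc from each band and shrink each gate to a vertex. No face is a disk
bounded only by one or two of these arcs, so the bound follows from Euler's
formula.
\qed
\end{proof}

The last tool is purely topological and says nothing about lengths.

\begin{theorem}[Matou\v{s}ek, Sedgwick, Tancer, and Wagner~\cite{mstw}]
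\label{thm:mstw}
Consider two families, of $m_1$ and $m_2$ curves, on a compact surface,
orientable or not. Each family consists of pairwise disjoint simple closed
curves and simple arcs with ends on the boundary. Then some homeomorphism that
fixes the boundary pointwise maps the second family to one that crosses the
first $O((m_1+m_2)^4)$ times, where the constant is absolute.
\end{theorem}

\section{Prescribed Type and Minimum Length}
In this section, we consider systems of at most $k$ curves, and we write
$s=g+b+k$. We first prove the crossing bound and then describe the algorithm.

\subsection{Shortest Systems with Few Crossings}

\begin{theorem}\label{thm:few}
Let $A$ be as in Lemma~\ref{lem:peel}. Among the shortest curve systems of a
given type, let $\mu$ have the fewest crossings with $A$. Then $\mu$ crosses
$A$ at most $s^{O(s)}$ times.
\end{theorem}

\begin{proof}
Fix one of the $O(s)$ geodesics $P$ that make up $A$. It suffices to bound the
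crossings with $P$, which we call $z_1,z_2,\dots$ in order along $P$.

For a path $\gamma$, let $|\gamma|$ be the pair consisting of its length and its
number of crossings with $A\setminus P$. We add these pairs coordinatewise and
compare them lexicographically. A subpath $J$ of $P$, or a path running just
beside it, has second coordinate zero. Hence $|J|\le|\gamma|$ for every path
$\gamma$ with the same ends as $J$. An \emph{improvement} is a system $\mu'$ of
the same type as $\mu$ that has $|\mu'|\le|\mu|$ and fewer crossings with $P$.
By the choice of $\mu$, there is none.

Slit $\Sigma$ along $P$ and regard the left and right sides of $P$ as two
gates. The slit cuts $\mu$ into pieces. A \emph{return} is a piece with both
ends on $P$. At most $2k$ other pieces touch $P$, since each contains an end of
an arc of $\mu$; we call them \emph{tails}. For a return $e$, let $J(e)$ be the
subpath of $P$ between its ends, so that $|J(e)|\le|e|$.

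No return is trivial, since pushing an innermost trivial return across $P$
would be an improvement. By Lemma~\ref{lem:bands}, the returns form $O(s)$
bands. The rectangle of a band contains no other piece of $\mu$: a tail has to
reach $\partial\Sigma$, and no closed curve of $\mu$ bounds a disk. Thus each
end of a band occupies consecutive crossings on one side of $P$.

\begin{lemma}\label{lem:spiral}
If a band has more than $k$ returns, then their paths $J(e)$ have a common
point.
\end{lemma}
\begin{proof}
Let the returns be $e_1,\dots,e_m$ in order. If the two ends of the band occupy
disjoint sets of crossings, then any point of $P$ between these sets will do.
Otherwise the ends lie on opposite sides of $P$. Say that $e_i$ leaves
$z_{u+i}$ on the right.

If the band reverses the order along $P$, then $e_i$ arrives at $z_{v-i}$ for
some fixed $v$. The paths $J(e_i)$ are then nested, and we are done.

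Otherwise $e_i$ arrives at $z_{u+t+i}$, where $-m<t<m$. If $t=0$, then each
$e_i$ is a closed curve of $\mu$, contrary to $m>k$. By symmetry, assume $t>0$.
Take a thin rectangle around the part of $P$ from $z_{u+1}$ to $z_{u+2t}$, and
attach the rectangle spanned by $e_1,\dots,e_t$, slightly thickened. The union
is an annulus, which $\mu$ meets in $t$ arcs running from one boundary circle
to the other. The $i$th arc enters on the left of $z_{u+i}$, follows $e_i$, and
leaves on the right of $z_{u+t+i}$.

Join the same pairs of endpoints by $t$ parallel arcs inside the thin
rectangle, each crossing $P$ once. The old and new arcs differ by a
homeomorphism of the annulus that fixes its boundary, so the type is unchanged.
Each $e_i$ has been replaced by a path beside $J(e_i)$, and $t$ crossings have
disappeared. This is an improvement, so the last case does not occur.
\qed
\end{proof}

Divide the crossings into \emph{blocks}. A crossing incident to a tail is a
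block by itself. The other blocks are the maximal runs of consecutive crossings
that have the same band end on their left and the same band end on their right.
There are $O(s)$ blocks. Let their sizes be $n_1\le n_2\le\cdots$. We show that
this sequence has no large gap.

\begin{lemma}\label{lem:gap}
There is an absolute constant $C$ such that
$n_{j+1}\le Cs^4(1+n_1+\dots+n_j)$ for every $j\ge0$ for which $n_{j+1}$ is
defined.
\end{lemma}
\begin{proof}
Suppose the inequality fails for $j$, and put $\lambda=n_1+\dots+n_j$. Call the
first $j$ blocks \emph{light} and the others \emph{heavy}. A band is
\emph{heavy} if it is incident to a heavy block. Every heavy band has more than
$Cs^4(\lambda+1)$ returns, so Lemma~\ref{lem:spiral} applies to it. We build an
improvement in two steps.

\smallskip\noindent{\bf Step 1: Untangling.}
Take the rectangles of the heavy bands, slightly thickened and stopping just
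short of $P$. Connect them by one thin rectangle across $P$ for each heavy
block. The result is a subsurface $Y$, possibly disconnected, made of $O(s)$
rectangles. The path $P$ meets $Y$ in one arc for each heavy block, which we
call its \emph{rung}.

Wherever a light block meets a heavy band, mark a gate on the end of that band.
There are $O(s)$ gates. The system $\mu$ meets $\partial Y$ only in these
gates, and in at most $2\lambda$ points. So $\mu\cap Y$ consists of at most
$\lambda$ arcs and at most $k$ closed curves. None of these arcs is trivial.
Otherwise its disk, or an outermost part of that disk cut off by a rung, would
give a piece of $\mu$ that enters and leaves a band rectangle through the same
end.

By Lemma~\ref{lem:bands}, applied to the components of $Y$, these arcs fall
into $O(s)$ classes of parallel arcs. Apply Theorem~\ref{thm:mstw} in each
component. The first family consists of the rungs. The second consists of the
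closed curves and one arc from each class. The other arcs of a class can follow
its representative closely, fanning out only at the gates. We obtain a
homeomorphism of $Y$, fixing $\partial Y$, after which $\mu$ crosses the rungs
\[
r=O(s^4(\lambda+1))
\]
times in all. Extend it by the identity to $\Sigma$, and call the new system
$\mu'$. It has the same type as $\mu$. We choose $C$ so that
$Cs^4(\lambda+1)\ge5(r+\lambda)$.

Every heavy block has more than $r$ crossings. Hence $\mu'$ crosses $P$ fewer
times than $\mu$ does. Moreover, by sliding its crossings along the rungs, we
may assume that they occur at distinct \emph{old} crossing points $z_i$, and
that $\mu'$ goes straight across the thin rectangles.

\smallskip\noindent{\bf Step 2: Restoring the length.}
Consider a heavy band, with old returns $e_1,\dots,e_m$. Inside its rectangle,
$\mu'$ consists of $q$ disjoint chords whose endpoints are distinct endpoints
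of the $e_i$. Each crossing of $\mu'$ with $P$ supplies at most two endpoints,
so $q\le r+\lambda$ and $m\ge5q$.

Let $e$ be an old return of this band with $|e|$ minimum, and put $J=J(e)$. The
rectangle is a thickening of the tree formed by $e$ and the two ends of the
rectangle. By an isotopy of the rectangle, we can therefore draw the chords
disjointly so that each follows the path in this tree between its endpoints.

For an endpoint $x$, let $\delta(x)$ be the value of $|\cdot|$ on the subpath
of $P$ from $x$ to the nearest point of $J$. The tree path from $x$ to $e$ runs
beside $P$ and costs at most $\delta(x)+|J|\le\delta(x)+|e|$. Thus a chord with
endpoints $x$ and $x'$ costs at most
\[
\delta(x)+\delta(x')+3|e|.
\]
By Lemma~\ref{lem:spiral}, every $J(e_i)$ meets $J$. So the two ends $x_i,y_i$
of $e_i$ satisfy
\[
\delta(x_i)+\delta(y_i)\le|J(e_i)|\le|e_i|.
\]
Let $I$ be the set of indices $i$ such that some chord uses an endpoint of
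$e_i$. This set has at most $2q$ elements, so at least $3q$ indices lie outside
it. The total cost of the chords is therefore at most
\[
\sum_{i\in I}|e_i|+3q|e|\ \le\ \sum_{i=1}^m|e_i|.
\]
Doing this in every heavy band gives $|\mu'|\le|\mu|$. Hence $\mu'$ is an
improvement, a contradiction.
\qed
\end{proof}

By Lemma~\ref{lem:gap}, the quantity $1+n_1+\dots+n_j$ grows by a factor of at
most $1+Cs^4$ with each of the $O(s)$ blocks. So $\mu$ crosses $P$ at most
$s^{O(s)}$ times, which proves the theorem.
\qed
\end{proof}

\subsection{The Peel-and-Count Algorithm}
Call a nonempty family $\cF$ of curve systems \emph{recognizable} if it is a
union of types and membership can be tested in polynomial time, given a cell
decomposition of $\Sigma$ in which the system is drawn.

\begin{theorem}\label{thm:alg}
For a recognizable family $\cF$ of systems of at most $k$ curves, a shortest
member of $\cF$ can be found in $2^{O(s^2\log s)}\,n\log n$ time, where
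$s=g+b+k$.
\end{theorem}

\begin{proof}
Cut $\Sigma$ along $A$ into a disk $D$ of complexity $O(sn)$. Regard $D$ as a
polygon with $O(s)$ sides: two \emph{twin} sides for each geodesic, and the
intervals of $\partial\Sigma$. Let $\mu$ be a shortest member of $\cF$, chosen
within its type as in Theorem~\ref{thm:few}. It appears in $D$ as a set of
$s^{O(s)}$ disjoint chords. No chord has both ends on one side, because no
return is trivial and no arc of $\mu$ cuts off a disk.

The \emph{count vector} of $\mu$ gives the number of chords between each pair
of sides. The pairs with nonzero counts do not cross each other, so there are
$O(s)$ of them and $2^{O(s)}$ ways to choose them. Hence there are
$2^{O(s^2\log s)}$ candidate vectors. A candidate with equally many endpoints on
twin sides determines a unique non-crossing matching of the endpoints, and so a
set of disjoint curves up to isotopy. We keep the candidates for which this set
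belongs to $\cF$. For each of them we find a shortest system with that count
vector, as follows, and we return the best result.

First, we shorten each curve separately. Glue one copy of $D$ for each of its
chords into a strip, along the successive sides that the curve crosses. For an
arc, find a shortest path from the first side of the strip to the last. For a
closed curve, find a shortest path from a point of the first side to the twin
point on the last side, minimizing over that point. The strip is planar, so
Klein's multiple-source shortest-path algorithm~\cite{klein} gives all these
distances in $s^{O(s)}n\log n$ time. The glued sides are geodesics, so the path
can be taken to cross each of them once. The total length of these paths is at
most that of any system with the given count vector.

Second, we remove crossings. Project the paths to chords in $D$, and perturb
their endpoints to be distinct, consistently on twin sides. Suppose two chords
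have alternating endpoints. Their pairs of sides do not cross, so they end on a
common side. Exchange their endpoints on that side by reconnecting the chords at
a point where they meet. This preserves the count vector, the set of endpoints,
and the total length, and it decreases the number of alternating pairs. So the
non-crossing matching of the same endpoints with the same count vector can be
realized at no greater length.

We compute this matching directly and draw its chords one at a time as shortest
paths, cutting the disk along each. Cutting along a shortest path does not change
distances within either part, so the chords are disjoint and each is as short
as possible. This takes $s^{O(s)}n\log n$ time for each candidate.
\qed
\end{proof}

\begin{corollary}\label{cor:alg}
For $g\ge2$, each of the following can be found in
$2^{O(g^2\log g)}\,n\log n$ time:
\begin{enumerate}
\item a shortest canonical schema with a given base point, or more generally a
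shortest one-vertex schema with any prescribed pattern of identifications;
\item a shortest pants decomposition of an orientable surface;
\item a shortest set of $g$ disjoint closed curves that cut an orientable
surface into a sphere with $2g$ holes.
\end{enumerate}
A shortest set of $k$ non-crossing walks joining $k$ given disjoint pairs of
vertices can be found in $2^{O((g+k)^2\log(g+k))}\,n\log n$ time.
\end{corollary}
\begin{proof}
Each family is recognized by tracing the curves and examining the pieces of
their complement. In (2) and (3), use one arbitrary terminal and fill its hole
before testing.
\qed
\end{proof}

Trying all base points costs another factor of $n$. With unit weights, a
shortest canonical schema is also chord-free in the sense of~\cite{dgk}, since a
chord of one side would shorten the corresponding loop. Thus we get a frame of
the kind used in~\cite{dgk,cegl} with the fewest possible edges.

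\section{Hardness for Unbounded Genus}\label{sec:hard}
In this section, all surfaces are orientable. A set of $2g$ simple loops,
disjoint except at $p$, is a canonical schema exactly when their ends around $p$
form $g$ consecutive groups $\alpha\beta\alpha\beta$. We call the two loops of a
group \emph{partners}.

\subsection{Weighted Graphs with One Vertex}

\begin{theorem}\label{thm:hard}
It is NP-hard to decide whether an embedded graph has a canonical schema of
length at most $B$, even if the graph has one vertex and its weights are
polynomially bounded integers taking three values.
\end{theorem}

\begin{proof}
We reduce from \textsc{Feedback Arc Set}~\cite{gj}. The input is a digraph with
$q$ vertices, which we call \emph{symbols}, and $m\ge1$ arcs, with no loops or
repeated arcs, together with an integer $0\le f\le m$. The question is whether
the symbols have a linear order $\prec$ in which at most $f$ arcs $(u,v)$ have
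$u\prec v$.

We pass through a problem on strings, a relative of \textsc{Grouping by
Swapping}~\cite{gj}, using McGarvey's encoding of an arc by two
permutations~\cite{mcg}. For each arc $(u,v)$, let $R$ list the other symbols,
and form the permutations $uvR$ and $R^{\rm rev}uv$. Let $X$ be the
concatenation of these $2m$ permutations, and let $Z=XX^{\rm rev}$. This string
has $N=4mq$ positions. An \emph{arrangement} is a linear order of the positions,
and an \emph{inversion} is a pair of positions whose order it reverses. An
arrangement is \emph{nested} if no two distinct symbols occur in it in the
pattern $u\cdots v\cdots u\cdots v$.

Each order $\prec$ gives a nested arrangement, its \emph{onion}. It lists the
positions of $X$ by decreasing symbol and then those of $X^{\rm rev}$ by
increasing symbol, keeping equal symbols in their original order. Put
\[
\kappa=4m^2\binom q2-2m+4f,
\]
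and note that $\kappa\le N^2$.

\begin{lemma}\label{lem:string}
For a yes-instance, some onion has at most $\kappa$ inversions. For a
no-instance, every nested arrangement has more than $\kappa$ inversions.
\end{lemma}
\begin{proof}
Given a nested arrangement, let $\prec$ order the symbols by the distance
between their first and last occurrences, breaking ties arbitrarily. If
$u\prec v$, then no $v$ lies between two $u$'s. So all the $u$'s are preceded by
the same number $t$ of $v$'s. An occurrence of $u$ that is preceded in $Z$ by $y$
occurrences of $v$ forms at least $|t-y|$ inversions with the $v$'s.

Write $h=2m$. In the $i$th of the $2h$ permutations that make up $Z$, we have
$y=i-1$ if $u$ precedes $v$, and $y=i$ otherwise. So $h$ is a median of the
values $y$, and
\[
\sum|t-y|\ \ge\ \sum|h-y|\ =\ h(h-1)+2\pi(u,v),
\]
where $\pi(u,v)$ counts the permutations of $X$ in which $u$ precedes $v$. By
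construction, $\pi(u,v)$ is $m$, plus one if $(u,v)$ is an arc, minus one if
$(v,u)$ is an arc. Suppose $F$ arcs $(u,v)$ have $u\prec v$. Summing over all
pairs gives at least $4m^2\binom q2-2m+4F$ inversions. For any order $\prec$,
its onion attains this number exactly.
\qed
\end{proof}

We now describe the graph $G$ by listing the ends of its edges around its only
vertex $p$. A \emph{torus} is a sequence $xyxy$, where $x$ and $y$ are new edges.
Put
\[
M=2N^2,\qquad K=4M(\kappa+1)-1.
\]
The list begins with $K$ tori, the \emph{anchors}. It continues, for
$j=1,\dots,N$, with
\[
c_j\quad \ell_{j^-}\quad(\mbox{$M$ tori})\quad d_j\ \ell_j\ d_j\quad c_j .
\]
Here $j^-$ is the previous position with the same symbol as $j$. We omit
$\ell_{j^-}$ at the first position of a symbol, and we omit $d_j\ell_jd_j$ at
its last position. We call $c_j$ a \emph{petal}, $d_j$ a \emph{tie}, and
$\ell_j$ a \emph{link}. There are $\tau=N-q$ links and $\tau$ ties. The links
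and the edges of all tori are the \emph{long} edges.

The petals and ties form a plane graph $L$. It has an outer face $f_0$, a face
$f_j$ just inside each $c_j$, and a face $f'_j$ inside each $d_j$. Each torus
adds a handle within a face. Each link adds a handle joining two faces, and
different links join disjoint pairs of faces. Therefore the genus $g$ is the
number of tori plus $\tau$, there are $2g-\tau$ long edges, and every long edge
has the same face of $G$ on both sides. Give the petals weight $1$, the ties
weight $H=K+1$, and the long edges weight $W=\tau H+K+1$. Set
\[
B=(2g-\tau)W+\tau H+K.
\]

We may draw all curves in a thickening of $G$, that is, a disk with one ribbon
for each edge, where the dual edge cuts across the middle of the ribbon. Cutting
the ribbons of the long edges there leaves a thickening of $L$ in the sphere,
with two \emph{stubs} for each long edge. Each face $f'_j$ contains one stub, and
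every other face of $L$ contains at least four.

\begin{lemma}\label{lem:yes}
If some onion has at most $\kappa$ inversions, then $G$ has a canonical schema of
length at most $B$.
\end{lemma}
\begin{proof}
We make one loop for each long edge and each tie, by joining its two ends to
$p$. Let $r(j)$ be the rank of position $j$ in the onion. We draw in the strip
$0\le y\le N+1$, whose bottom line represents $p$ and whose top line borders
$f_0$. The faces inside $c_j$, together with $d_j$, become a tiny box at
$(j,r(j))$. The edge ends listed inside $c_j$ appear from left to right on the
bottom of this box, and $c_j^*$ runs vertically from the box to the top line.
The anchor stubs lie on the top line far to the left, and we join them straight
down to $p$.

Serve box $j$ by a bundle of at most $4M+4$ parallel paths. The bundle starts at
$(N+r(j),0)$, rises to height $r(j)-\frac14$, runs left to $x=j$, and rises into
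the box. The bundles are disjoint. Bundle $j$ crosses $c_i^*$ exactly when $i>j$
and $r(i)<r(j)$, so each inversion is paid for by one bundle.

Along the bottom line, each triple $d_j\ell_jd_j$ is now followed immediately by
the other end of $\ell_j$, except for links from $X$ to $X^{\rm rev}$ that
enclose smaller symbols. Let $\ell_{j^-}$ be such a link. We reroute its path to
box $j$, the leftmost path of that bundle. The new path starts at
$(N+r(j^-)+\frac12,0)$ and rises to height $r(j^-)+\frac12$. It runs left to
$x=-r(j)$, rises to height $r(j)-\frac12$, runs right, and rises into the left
end of the bottom of box $j$. These detours avoid the bundles and are nested
within one another. Each crosses every $c_i^*$ at most twice.

The ends at $p$ now form groups $xyxy$ and $d_j\ell_jd_j\ell_j$, so the schema is
canonical. It uses each long edge and each tie once, and it uses the petals at
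most
\[
(4M+4)\kappa+2Nq\ \le\ 4M\kappa+6N^2\ \le\ K
\]
times.
\qed
\end{proof}

\begin{lemma}\label{lem:no}
If $G$ has a canonical schema of length at most $B$, then some nested
arrangement has at most $\kappa$ inversions.
\end{lemma}
\begin{proof}
We consider the three weights in decreasing order.

\smallskip\noindent{\bf Long edges.}
The dual of a long edge is a closed curve. So the parities with which a loop
uses the long edges define a linear map
$H_1(S;\mathbb Z_2)\to\mathbb Z_2^{2g-\tau}$. This map is onto, because each
long edge is itself a loop. The loops of the schema generate homology, so their
parity vectors have rank $2g-\tau$. The budget allows only $2g-\tau$ uses of
long edges. Hence each long edge is used exactly once, and no loop uses two.

Cut each loop that uses a long edge into two \emph{strands}, running from $p$ to
the stubs of that edge. Every stub is the end of exactly one strand. The other
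$\tau$ loops are \emph{short}. The strands and short loops lie in the sphere and
are disjoint except at $p$.

\smallskip\noindent{\bf Ties.}
A short loop $\beta$ is a simple closed curve in the sphere. On one of its sides,
exactly one loop end leaves $p$, and it belongs to the partner of $\beta$. The
partner is not short, since it cannot cross $\beta$ again. So this side contains
exactly one strand and hence exactly one stub. Stubs in the same face of $L$ lie
on the same side of $\beta$. Therefore this stub is the one in some face $f'_j$,
the partner of $\beta$ uses $\ell_j$, and $\beta$ separates $f'_j$ from $f_j$. In
particular, $\beta$ uses $d_j$.

There are $\tau$ short loops and $\tau$ links, so every loop that uses a link has
a short partner. Thus the two strands of a link are consecutive among the strands
around $p$. Also, the short loops already use ties $\tau$ times. Since $H>K$, no
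strand uses a tie, and the petals are used at most $K$ times in all.

Assign to position $j$ the strands that end in $f_j$ or $f'_j$. Their stubs can be
joined to one another through these faces and along $d_j^*$, without meeting any
other strand. Remove a small disk around $p$, and join the two strands of each
link along its boundary. The strands of each symbol now lie in one connected
set, and the sets of different symbols are disjoint. The rest of the sphere is a
disk, so the strands of two symbols cannot alternate around $p$.

\smallskip\noindent{\bf Petals.}
Of the $4K$ anchor strands, some strand $\sigma_0$ uses no petal. Choose one torus
strand $\sigma_j$ for each position $j$. Read these strands around $p$, starting
after $\sigma_0$ and going in the direction in which the edge ends of $G$ were
listed. By the previous paragraph, this gives a nested arrangement.

We claim that, if $i$ and $j$ form an inversion, then $\sigma_i$ uses $c_j$ or
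$\sigma_j$ uses $c_i$. Extend $\sigma_0$ to a point $o$ of $f_0$. Extend each
$\sigma_j$ through $f_j$, along $c_j^*$, and through $f_0$ to $o$, keeping the
extensions disjoint except at $o$. Suppose that $\sigma_i$ avoids $c_j$ and
$\sigma_j$ avoids $c_i$. After erasing loops, the extended $\sigma_0$, $\sigma_i$,
and $\sigma_j$ are three internally disjoint paths from $p$ to $o$ in the sphere.
Their cyclic order at $p$ is then determined by their order at $o$. It is
therefore the order of the anchors, $c_i$, and $c_j$ in the list defining $G$, so
$i$ and $j$ do not form an inversion. This proves the claim.

Thus the chosen strands use the petals at least as often as their arrangement has
inversions. Each position has $4M$ torus strands, so we can make $4M$ pairwise
disjoint choices. Together they use the petals at most $K<4M(\kappa+1)$ times.
Hence one of the arrangements has at most $\kappa$ inversions.
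\qed
\end{proof}

The size and the weights of $G$ are polynomial in $N$, so the theorem follows from
Lemmas~\ref{lem:string}, \ref{lem:yes}, and~\ref{lem:no}.
\qed
\end{proof}

\subsection{Unweighted Triangulations}

\begin{theorem}\label{thm:tri}
It is NP-complete to decide whether an unweighted simplicial triangulation of an
orientable surface has a canonical schema with at most a given number of edges.
This holds whether the base point is prescribed or free.
\end{theorem}

\begin{proof}
A shortest schema has $O(gn)$ edges~\cite{lpvv}, counted with multiplicity, for
any base point: moving the base point along a path adds only $O(gn)$ edges. Its
walks, together with their order along each edge and at the base point, form a
certificate. So the problem is in NP.

For hardness, start with $G$ and $B$ from Theorem~\ref{thm:hard}. Replace each edge
of weight $w$ by a path with $3w$ edges, obtaining a simple graph $G_1$. Inside a
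face of $G_1$ whose boundary walk has length $h$, draw $3B$ concentric cycles of
$h$ new vertices each. Join the $i$th vertex of each cycle to the $i$th and
$(i+1)$st vertices of the next cycle outward, or of the boundary walk for the
outermost cycle. Join the innermost cycle to a new \emph{apex}. The result is a
simplicial triangulation $T$ of polynomial size. A canonical schema of $G$ of
length at most $B$ gives one in $T$ of length at most $3B$, based at $p$.

Conversely, take a canonical schema of $T$ of length at most $3B$, with any base
point. Each loop is non-contractible, so it visits $G_1$, and it is too short to
reach an apex as well. Within a face of $G_1$, consider the edges of $T$ between
vertices numbered $i$ and vertices numbered $i+1$. Their duals form a path from
the $i$th boundary edge to the dual face of the apex. Extending these disjoint
paths to the apices gives a drawing of $G_1^*$, which the schema crosses at most
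$3B$ times.

An edge of $G$ of weight $w$ corresponds to $3w$ parallel edges of $G_1^*$. Keep
the one that is crossed least often. This gives a drawing of $G^*$ in which the
schema has length at most $B$. The base point lies in the only face of $G^*$, so
we have a canonical schema of $G$.
\qed
\end{proof}

\section{Conclusion and Future Work}
We have shown that a shortest canonical polygonal schema is NP-hard to find, but
that on every fixed surface it can be found in $O(n\log n)$ time for a given base
point. The algorithm handles all topological types of disjoint curves at once. To
our knowledge, earlier fixed-parameter algorithms for such problems were limited
to special types, such as a single splitting cycle~\cite{split} or non-crossing
walks in the plane~\cite{en}.

Three questions remain. We do not know whether the factor $2^{O(g^2\log g)}$ can be
reduced to $2^{O(g\log g)}$. Our reduction leaves only a small relative gap, so it
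does not rule out a polynomial-time approximation scheme. Finally, the algorithm
covers the non-orientable canonical schema $a_1a_1\cdots a_ga_g$, but the hardness
proof does not.

\end{document}
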